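\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\vep}{\varepsilon}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sV}{\mathsf{V}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\head}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[Sharp stability of Gaussian heat kernel estimates]
{Sharp stability of Gaussian heat kernel estimates for random walks with time-dependent speed measure}
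\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random walks among uniformly elliptic time-dependent conductances whose speed measure also depends on time, such as lazy discrete time walks and constant speed walks. Suppose that the speed measure is non-decreasing up to a perturbation of small $p$-variation, where $p<2$. We prove that volume doubling and the Poincar\'e inequality are then together equivalent to the parabolic Harnack inequality, and to two-sided Gaussian estimates relative to the evolved speed measure. Three examples show that this is sharp. The evolved measure cannot be replaced by a fixed one, even for increasing conductances; this answers a question of Huang and Kumagai and disproves a conjecture of Dembo, Huang and Zheng. The equivalence fails for $p=2$. It also fails without smallness: decreasing, uniformly elliptic conductances on $\bZ^3$ can make the walk almost ballistic.
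\end{abstract}
\maketitle

\section{Introduction}

It has been known since Aronson \cite{Ar}, who built on the work of De Giorgi, Nash and Moser, that the Gaussian shape of the heat kernel survives uniformly elliptic changes of the coefficients of a divergence form operator. Grigor'yan \cite{Gr} and Saloff-Coste \cite{SC} found the geometric reason. Gaussian estimates and the parabolic Harnack inequality are each equivalent to the conjunction of two visibly stable properties, volume doubling and the Poincar\'e inequality. Sturm \cite{St} carried this over to Dirichlet spaces, and Delmotte \cite{De} to graphs. For a walk on a graph with reference measure $\nu$, the estimates say that for $T\ge d(x,y)$,
\begin{equation}\label{classical}
\frac{c\,\nu(y)}{\nu(\bB(y,\sqrt T))}e^{-Cd(x,y)^2/T}\le \bP(X_{s+T}=y\,|\,X_s=x)\le\frac{C\,\nu(y)}{\nu(\bB(y,\sqrt T))}e^{-cd(x,y)^2/T}.
\end{equation}

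Huang and Kumagai \cite{HK} examined what remains of this theory when the conductances depend on time. They proved the equivalence for the variable speed walk, whose speed measure is constant in time (see \cite{DD,GOS} for $\bZ^d$). For discrete time and constant speed walks, whose speed measure moves with the conductances, they showed that oscillations of arbitrarily small amplitude destroy \eqref{classical}. They asked whether monotonicity of the conductances restores the lower bound.

The closest later work is that of Dembo, Huang and Zheng \cite{DHZ}, on non-decreasing speed measures. For the constant speed walk they proved the parabolic Harnack inequality. Under uniform volume growth they deduced a version of \eqref{classical} in which $\nu(y)$ is replaced by the evolved speed measure $m_{s,t}(y)$ defined in \eqref{mass} below. In discrete time they obtained a Gaussian upper bound, and left the Harnack inequality and the lower bound open. They also conjectured that $m_{0,t}$ is bounded away from zero \cite[Conjecture 1.3]{DHZ}.

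Here we prove the full equivalence, in discrete and in continuous time, without uniform volume growth and without monotonicity (Theorem \ref{main}). It suffices that, at each vertex, the speed measure be non-decreasing up to a perturbation whose $p$-variation in time is small, for some $p<2$. The perturbations in \cite{HK} are small in the supremum norm, which corresponds to $p=\infty$. Proposition \ref{two} shows that stability is lost exactly at $p=2$. Proposition \ref{inc} answers the question of \cite{HK} in the negative and disproves the conjecture of \cite{DHZ}. Proposition \ref{dec} shows that smallness is needed, even for $p=1$ and decreasing conductances.

There are several other related works. Recurrence and transience in monotone environments were the subject of conjectures in \cite{ABGK}. Li and Park \cite{LP} recently proved these for increasing conductances (see also \cite{Mo}). They disproved them for decreasing conductances, using in one example a front that pushes the walk along a specially built network. Our Proposition \ref{dec} also pushes the walk by lowering conductances, but it does so on a lattice and with uniform ellipticity. Anomalous return probabilities of controlled walks, similar in spirit to Proposition \ref{inc}, appear in \cite{GPZ}. For the equation $\rho(t,x)\partial_tu=\mathrm{div}(A\nabla u)$ in the continuum, see \cite{CS} for counterexamples to the Harnack inequality, and \cite{Pa} for positive results under conditions on $\rho$.

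\subsection{Framework and main results}
Let $\bG=(V,E)$ be a connected graph with degrees at most $\Lambda$, graph distance $d$ and closed balls $\bB(x,r)$. Let $\nu$ be a positive measure on $V$, for instance the counting measure, and put $\nu(x,r)=\nu(\bB(x,r))$. An \emph{environment} consists of symmetric edge conductances $\mu_t(x,y)$ and speed measures $\pi_t(x)$, right continuous with left limits in $t\ge0$, such that
\begin{equation}\label{ell}
\Lambda^{-1}\nu(x)\le \mu_t(x,y),\ \pi_t(x)\le\Lambda\nu(x)\qquad\text{for all }t\ge0,\ x\sim y .
\end{equation}
We set
\begin{align*}
\cL_tf(x)&=\frac1{\pi_t(x)}\sum_{y\sim x}\mu_t(x,y)(f(y)-f(x)),\\
\cE_t(f,h)&=\sum_{\{x,y\}\in E}\mu_t(x,y)(f(x)-f(y))(h(x)-h(y)).
\end{align*}

\begin{defn}
(i) The continuous time walk is the Markov process with generator $\cL_t$. It is the variable speed walk if $\pi_t\equiv1$, and the constant speed walk if $\pi_t(x)=\sum_{y\sim x}\mu_t(x,y)$.\\
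(ii) The discrete time walk has transition matrix $P_n=I+\cL_n$ from time $n$ to time $n+1$. Thus $\pi_n(x)$ is the total conductance at $x$, including that of a loop. We always assume that this walk is lazy, that is, $P_n(x,x)\ge\Lambda^{-1}$.
\end{defn}

In discrete time, all times are integers. Let $\bP_{s,x}$ be the law of the walk started from $x$ at time $s$. Following \cite{DHZ}, put
\begin{equation}\label{mass}
K_{s,t}(x,y)=\bP_{s,x}(X_t=y),\qquad m_{s,t}(y)=\sum_x\pi_s(x)K_{s,t}(x,y).
\end{equation}
Let $R\ge1$ be an integer. A bounded measurable function $u_t(y)=u(t,y)$ on $[a,b]\times\bB(x,R)$ is \emph{caloric} if $u_t(y)=P_tu_{t+1}(y)$ whenever $a\le t<b$ and $d(x,y)<R$. In continuous time we require instead that, for such $y$, the function $u(\cdot,y)$ be absolutely continuous with $-\partial_tu=\cL_tu$ a.e. We write $Q(s,x;R)=[s,s+R^2]\times\bB(x,R)$. Radii of cylinders are always positive integers.

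The $p$-variation of $f$ on a time interval $J$ is $\|f\|_{p,J}=\sup(\sum_i|f_{t_{i+1}}-f_{t_i}|^p)^{1/p}$, the supremum being over finite increasing sequences in $J$. Our hypothesis is that, for every $x$,
\begin{equation}\label{hyp}
\pi_t(x)=\bar\pi_t(x)+\nu(x)g_t(x),\qquad t\mapsto\bar\pi_t(x)\text{ is non-decreasing},\qquad\|g_\cdot(x)\|_{p,[0,\infty)}\le\vep .
\end{equation}
Nothing beyond \eqref{ell} is asked of the edge conductances.

\begin{thm}\label{main}
Let $\bG$, $\nu$, $\Lambda$ and $p\in[1,2)$ be given. There is $\vep>0$ such that, for every environment satisfying \eqref{ell} and \eqref{hyp}, in discrete or in continuous time, the following are equivalent.\\
(a) There are $C_1,C_2$ such that, for all $x_0\in V$, $r>0$ and $f:V\to\mathbb R$,
\begin{gather}
\nu(x_0,2r)\le C_1\nu(x_0,r),\label{VD}\\
\inf_{a\in\mathbb R}\sum_{x\in\bB(x_0,r)}(f(x)-a)^2\nu(x)\le C_2r^2\sum_{x,y\in\bB(x_0,2r),\ x\sim y}(f(x)-f(y))^2\nu(x).\label{PI}
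\end{gather}
(b) There is $C_3$ such that every $u\ge0$ that is caloric in a cylinder $Q(s,x_0;30r)$ satisfies
\[
\sup_{Q(s+20r^2,x_0;r)}u\le C_3\inf_{Q(s,x_0;r)}u .
\]
(c) There are $c,C>0$ such that, for all $s<t$ and $x,y\in V$, with $T=t-s$ and $d=d(x,y)$,
\begin{align*}
K_{s,t}(x,y)&\le\frac{C\,m_{s,t}(y)}{\nu(y,\sqrt T)}\,e^{-cI(T,d)},\qquad
I(T,d):=\begin{cases}d^2/T,&d\le T,\\ d\,(1+\log(d/T)),&d>T,\end{cases}\\
K_{s,t}(x,y)&\ge\frac{c\,m_{s,t}(y)}{\nu(y,\sqrt T)}\,e^{-Cd^2/T}\qquad\text{if }d\le T.
\end{align*}
When (a) holds, $\vep$ and the constants in (b) and (c) depend only on $p,\Lambda,C_1,C_2$.
\end{thm}

\begin{remark}
If $\pi_t\equiv\pi$, then $m_{s,t}=\pi$, and we recover \cite[Theorem 1.2]{HK} (whose Harnack inequality is written in reversed time). The case $g=0$ covers all non-decreasing speed measures satisfying \eqref{ell}, however large the increase, and so settles the discrete time problem of \cite{DHZ}. In the setting of the theorem, the classical estimates \eqref{classical} hold as soon as (a) holds and $m_{s,t}\asymp\nu$.
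\end{remark}

The next three propositions show that the factor $m_{s,t}$, the range $p<2$ and the smallness of $\vep$ are all necessary. In them $\nu$ is the counting measure.

\begin{ppn}\label{inc}
Let $\bG$ be any infinite graph of bounded degree satisfying (a), and let $o\in V$ and $\vep>0$. There are non-decreasing conductances $\mu_t(x,y)\in\{1,1+\vep\}$, times $t_j\to\infty$ and constants $C,\theta>0$ such that
\[
m_{0,t_j}(o)\le Ct_j^{-\theta},\qquad K_{0,t_j}(o,o)\le\frac{Ct_j^{-\theta}}{\nu(o,\sqrt{t_j})},
\]
both for the constant speed walk and for the discrete time walk with holding probability $1/2$.
\end{ppn}

\begin{ppn}\label{two}
For every $\vep\in(0,1/4)$ there is an environment on $\bZ$ with
\[
|\mu_t(x,x+1)-1|\le\vep,\qquad|\pi_t(x)-4|\le\vep,\qquad\|\pi_\cdot(x)\|_{2,[0,\infty)}\le\vep,
\]
and there are points $x_k$ and times $n_k\to\infty$, such that $\bP_{0,x_k}(X_{n_k}-x_k\ge k\sqrt{n_k})\to1$, both in discrete and in continuous time.
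\end{ppn}

\begin{ppn}\label{dec}
For every $\beta<1$ there are conductances on the edges and loops of $\bZ^3$, each non-increasing in time and all lying between two positive constants, such that the discrete time walk started at the origin satisfies $(X_n\cdot e_3)/n^\beta\to\infty$ almost surely.
\end{ppn}

In the last two propositions (with $\beta>1/2$), condition (a) holds, while (b), (c) and each of the two bounds in \eqref{classical} fail; see Remark \ref{fail}. We do not know whether Proposition \ref{dec} can be improved to positive speed, or whether it has an analogue on $\bZ$ or $\bZ^2$.

\section{Proofs}

The main task is (a)$\,\Rightarrow\,$(b) in discrete time. We use Moser's logarithmic estimate and De Giorgi's iteration, and have to overcome two obstacles. First, in discrete time the energy inequality for $\log u$ controls large gradients only linearly; the logarithmic step is the difficulty singled out in \cite{DHZ}. We repair this by regularizing $\log u$ in time. Second, the perturbation $g$ produces sums that can be bounded only if $u$ is already known to be regular in time. We obtain this regularity by induction on the scale.

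Constants $c,C$ may change from line to line. In the proof of (a)$\,\Rightarrow\,$(b) they depend only on $p,\Lambda,C_1,C_2$ and on any parameters shown as subscripts. We write $\int f=\sum_xf(x)\nu(x)$ and $|\nabla f|(x)=\max_{y\sim x}|f(y)-f(x)|$. Let $\tau(x,R)$ be the first time at which $d(x,X_t)\ge R$. By \eqref{ell} and laziness, the walk follows a prescribed path of length at most $T$, and then waits until time $T$ has elapsed, with probability at least $e^{-CT}$. In particular,
\begin{equation}\label{path}
K_{s,s+T}(x,y)\ge e^{-CT}\qquad\text{if }d(x,y)\le T.
\end{equation}

\head{Proof of Theorem \ref{main}: three lemmas in discrete time.}
Assume (a), and \eqref{hyp} with $\vep\le1$. Fix $q>2$ with $1/p+1/q>1$. Young's inequality \cite{Yo} states that, for any two real sequences,
\begin{equation}\label{young}
\Big|\sum_{n=a}^{b-1}(g_{n+1}-g_n)(f_{n+1}-f_b)\Big|\le C_{p,q}\|g\|_{p,[a,b]}\|f\|_{q,[a,b]}.
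\end{equation}
Put $\omega(z)=\min(z^2,z)$ for $z\ge0$.

\begin{lem}\label{energy}
Let $0\le u\le1$ be caloric in $[a,b]\times\bB(x_0,R)$, and let $0\le\eta\le1$ be supported in $\bB(x_0,R-1)$. Put $\cR=\vep\int_{\{\eta>0\}}(1+\|u\|_{q,[a,b]})$.\\
(i) If $v=\phi(u)$, where $\phi:[0,1]\to[0,1]$ is convex and $A$-Lipschitz with $A\ge1$, then
\[
\int\eta^2v_a^2+\sum_{n=a+1}^b\int\eta^2|\nabla v_n|^2\le C\Big(\int\eta^2v_b^2+\sum_{n=a+1}^b\int|\nabla\eta|^2v_n^2+A\cR\Big).
\]
(ii) If $w=-\log\min(2u+e^{-L},1)$ and $|\nabla\eta|\le1/r$, where $1\le L\le r$, then
\[
\int\eta^3w_a+\sum_{n=a+1}^b\int\eta^3\omega(|\nabla w_n|)\le C\Big(\int\eta^3w_b+\frac{b-a}{r^2}\,\nu(\{\eta>0\})+e^L\cR\Big).
\]
\end{lem}

\begin{proof}
Let $(F,\chi)$ be $(v^2,\eta^2)$ or $(w,\eta^3)$. Then
\begin{align*}
\sum_x\chi(\pi_aF_a-\pi_bF_b)={}&-\sum_{n=a}^{b-1}\Big(\sum_x\chi\pi_n(P_nF_{n+1}-F_n)+\cE_n(F_{n+1},\chi)\Big)\\
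&-\sum_x\chi\sum_{n=a}^{b-1}(\pi_{n+1}-\pi_n)F_{n+1}.
\end{align*}
Since $F\ge0$, the contribution of $\bar\pi$ to the second line is non-positive. By \eqref{young}, that of $g$ is at most $CA\cR$ in case (i), and at most $Ce^L\cR$ in case (ii).

In case (i) we have $0\le v_n\le P_nv_{n+1}$. So $P_nF_{n+1}-F_n$ is at least the variance of $v_{n+1}$ under $P_n(x,\cdot)$, which by laziness and \eqref{ell} is at least $c|\nabla v_{n+1}|^2$. Also
$|\cE_n(v^2,\eta^2)|\le C(\int\eta^2|\nabla v|^2)^{1/2}(\int|\nabla\eta|^2v^2)^{1/2}$. This proves (i).

In case (ii), let $W=w_{n+1}(Y)$, where $Y$ has law $P_n(x,\cdot)$, and let $h=-\log\bE e^{-W}$. As $e^{-w}$ is a concave function of $u$, we have $w_n(x)\le h$. Hence
\[
(P_nw_{n+1}-w_n)(x)\ge\bE\big[e^{h-W}-1-(h-W)\big]\ge c\,\bE\,\omega(|W-h|)\ge c\,\omega(|\nabla w_{n+1}|(x)).
\]
The last step holds because $|W-h|\ge\frac12|\nabla w_{n+1}|(x)$ with probability at least $\Lambda^{-2}$. Next, $|\cE_n(w,\eta^3)|\le Cr^{-1}\int\eta^2|\nabla w|$, and $|\nabla w|\le L\le r$. For every $\sigma>0$ and $z\in[0,r]$ we have $r^{-1}\eta^2z\le\sigma\eta^3\omega(z)+C_\sigma r^{-2}$. For $z\le1$ this is the inequality between the arithmetic and geometric means, and for $z>1$ it follows from $r^{-1}\eta^2\le\sigma\eta^3+C_\sigma r^{-3}$. Taking $\sigma$ small proves (ii).
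\end{proof}

For $\alpha\in(0,1]$, we say that $H(\alpha,r)$ holds if, for all $\rho\le R\le r$ and all $u$ caloric in $Q(s,x;R)$,
\[
\osc_{Q(s,x;\rho)}u\le2(\rho/R)^\alpha\osc_{Q(s,x;R)}u .
\]

\begin{lem}\label{var}
Assume $H(\alpha,r)$. If $R\le r$ and $0\le u\le1$ is caloric in $Q(s,x;4R)$, then
\[
\int_{\bB(x,R)}\|u\|_{q,[s,s+R^2]}\le C_\alpha\,\nu(x,R).
\]
\end{lem}

\begin{proof}
Let $\Theta$ be the best constant in this inequality, over all $R\le r$ and all $s,x,u$. Since time is discrete, $\Theta\le r^2<\infty$. Fix $R\ge2$ and $s,x,u$, and put $J=[s,s+R^2]$ and $\sV=\nu(x,R)$. Covering $J\times\bB(x,2R)$ by at most $C$ cylinders of radius $\lfloor R/2\rfloor$ based at its points, we get
\[
\int_{\bB(x,2R)}(1+\|u\|_{q,J})\le C(1+\Theta)\sV.
\]
Let $\eta=\min(1,(2-d(x,\cdot)/R)_+)$ and $e_n=\int\eta^2|\nabla u_n|^2$. Lemma \ref{energy}(i) and the trivial bound $e_s\le C\sV$ give $\sum_{n\in J}e_n\le C(1+\Theta)\sV$.

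Let $[a,b]\subset J$ and $f=u_a-u_b$. Summation by parts in the equation gives
\[
\pi_af=\sum_{n=a}^{b-1}\pi_n\cL_nu_{n+1}-\sum_{n=a}^{b-1}(\pi_{n+1}-\pi_n)(u_{n+1}-u_b).
\]
By \eqref{young}, the last sum is at most $\nu\,\Xi_{a,b}$ in absolute value, where
\[
\Xi_{a,b}=(\bar\pi_b-\bar\pi_a)/\nu+C\|g\|_{p,[a,b]}\|u\|_{q,[a,b]} .
\]
The total increase of $\bar\pi/\nu$ is at most $\Lambda+1$. So, by H\"older's inequality, the sum of $\Xi_{a,b}$ over non-overlapping intervals is at most $C(1+\|u\|_{q,J})$. Multiply the identity by $\eta^2f$ and sum over the vertices. Since $|f|\le1$, we obtain
\[
\int\eta^2(u_a-u_b)^2\le C\sum_{n=a}^{b-1}\big(e_{n+1}+e_a+e_b+R^{-2}\sV\big)+C\int\eta^2\,\Xi_{a,b}.
\]
Take $b=a+h$ and sum over all $a$ with $[a,a+h]\subset J$. For the last term, group the values of $a$ by their residue modulo $h$. This gives
\begin{equation}\label{besov}
\frac1h\sum_a\int_{\bB(x,R)}(u_{a+h}-u_a)^2\le C(1+\Theta)\sV.
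\end{equation}

Every integer interval is a non-overlapping union of dyadic intervals, with at most two of each length. Apply Minkowski's inequality, and average over the translates of the dyadic grid, to get
\[
\|u\|_{q,J}\le2\sum_{h=2^j\le R^2}\Big(\frac1h\sum_a|u_{a+h}-u_a|^q\Big)^{1/q}.
\]
By $H(\alpha,r)$, we have $|u_{a+h}-u_a|\le4(h/R^2)^{\alpha/2}$ on $\bB(x,R)$. Together with \eqref{besov} and Jensen's inequality, this yields
\[
\int_{\bB(x,R)}\|u\|_{q,J}\le C\sV(1+\Theta)^{1/q}\sum_{h=2^j\le R^2}(h/R^2)^{\alpha(q-2)/(2q)}\le C_\alpha(1+\Theta)^{1/q}\sV,
\]
because $q>2$. The resulting bound is trivially true for $R=1$ as well. Thus $\Theta\le C_\alpha(1+\Theta)^{1/q}$, and the lemma follows.
\end{proof}

In the next lemma it is essential that $\kappa$ does not depend on $\alpha$.

\begin{lem}\label{growth}
For each $\delta\in(0,1)$ there is $\kappa(\delta)\in(0,1/2)$, and for each $\alpha\in(0,1]$ there is $\vep_0(\delta,\alpha)>0$, such that the following holds. Assume $\vep\le\vep_0$ and $H(\alpha,r)$. Let $0\le u\le1$ be caloric in $[s,t]\times\bB(x_0,20r)$, where $t-s\le r^2/\delta$. Suppose that, for at least $\delta r^2$ times $n\in[s+5r^2,t]$,
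\begin{equation}\label{half}
\nu(\{x\in\bB(x_0,r):u_n(x)\ge1/2\})\ge\nu(x_0,r)/2 .
\end{equation}
Then $u_s\ge\kappa$ on $\bB(x_0,4r)$.
\end{lem}

\begin{proof}
Write $\bB_\rho=\bB(x_0,\rho)$ and $\sV=\nu(\bB_r)$. Below we choose $L\ge3$ depending on $\delta$ but not on $\alpha$. Put $\ell=e^{-L}$ and $r_1=L+64/\delta$. If $r\le r_1$, then following a path as in \eqref{path} gives $u_s\ge\frac12e^{-Cr_1^2/\delta}$ on $\bB_{4r}$. So let $r>r_1$. We show that $u_s\ge\ell/4$ on $\bB_{4r}$.

Let $t'=t-\lceil\delta r^2/2\rceil$. Cover $[s,t']\times\bB_{17r}$ by $C_\delta$ cylinders of radius $\lfloor\sqrt\delta\,r/8\rfloor$. Lemma \ref{var} then gives $\int_{\bB_{17r}}(1+\|u\|_{q,[s,t']})\le C_{\delta,\alpha}\sV$. Hence, in every application of Lemma \ref{energy} below, $e^L\cR\le\vep'\sV$, where $\vep'\le1$ can be made as small as we like by the choice of $\vep_0$.

\emph{Step 1: $u$ is rarely small.} Let $w\in[0,L]$ be as in Lemma \ref{energy}(ii). A cutoff between $\bB_{16r}$ and $\bB_{17r}$ gives
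\begin{equation}\label{diss}
\sum_{n=s+1}^{t'}\int_{\bB_{16r}}\omega(|\nabla w_n|)\le C_\delta L\sV.
\end{equation}
Since $u_{n-1}(x)$ is an average of $u_n$ over $\bB(x,1)$ with weights at least $\Lambda^{-2}$,
\begin{equation}\label{onestep}
w_n(x)-|\nabla w_n|(x)\le w_{n-1}(x)\le w_n(y)+C\qquad(y\sim x).
\end{equation}
For $n\in[s+r^2,t']$ and $x\in\bB_{16r}$, define
\[
\tilde w_n(x)=\min_{0\le k\le n-s}\big(w_{n-k}(x)+2k\big).
\]
Call $(n,x)$ \emph{bad} if $\tilde w_n(x)<w_n(x)$. A minimizing $k$ is at most $L/2$. If $k$ is minimizing at $y$, we may therefore use $k+1$ at a neighbour $x$. By \eqref{onestep}, this shows that $|\tilde w_n(x)-\tilde w_n(y)|\le C$ for $x\sim y$. Consequently,
\begin{equation}\label{tilde}
(\tilde w_n(x)-\tilde w_n(y))^2\le C\big(\omega(|\nabla w_n|(x))+\mathbf 1_{\{(n,x)\text{ bad}\}}+\mathbf 1_{\{(n,y)\text{ bad}\}}\big).
\end{equation}

If $(n,x)$ is bad, then $w_n(x)-w_{n-k}(x)>2k$ for some $k\ge1$. By \eqref{onestep} and the inequality $\omega(z)\ge z-1$, the sum of $\omega(|\nabla w_j|(x))$ over $j\in(n-k,n]$ then exceeds $k$. For fixed $x$, choose such intervals greedily, each time starting from the largest bad time not yet covered. They are disjoint, so the number of bad times at $x$ is at most $\sum_{j=s+1}^{t'}\omega(|\nabla w_j|(x))$.

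At least $\delta r^2/4$ times in $[s+5r^2,t']$ satisfy \eqref{half}. By \eqref{diss} and \eqref{tilde}, one of them, say $n$, also satisfies
\[
\sum_{x,y\in\bB_{16r},\ x\sim y}(\tilde w_n(x)-\tilde w_n(y))^2\nu(x)+\nu(\{x\in\bB_{16r}:(n,x)\text{ bad}\})\le C_\delta L\sV/r^2 .
\]
By \eqref{half}, $\tilde w_n$ vanishes on a subset of $\bB_r$ of measure at least $\sV/2$. So \eqref{VD} and \eqref{PI} give $\int_{\bB_{8r}}\tilde w_n^2\le C_\delta L\sV$. As $w\le L\le r$, it follows that $\int_{\bB_{8r}}w_n\le C_\delta\sqrt L\,\sV$. Apply Lemma \ref{energy}(ii) on $[a,n]$, with a cutoff between $\bB_{7r}$ and $\bB_{8r}$. We get $\int_{\bB_{7r}}w_a\le C_\delta\sqrt L\,\sV$ for all $a\in[s,n]$. Since $w\ge L/2$ wherever $u<\ell$,
\begin{equation}\label{start}
\nu(\{x\in\bB_{7r}:u_a(x)<\ell\})\le C_\delta L^{-1/2}\sV\qquad(s\le a\le s+r^2).
\end{equation}

\emph{Step 2: iteration.} By \eqref{VD}, there is $D\ge2$ such that
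\begin{equation}\label{dim}
\nu(x,\rho)\ge c(\rho/r)^D\sV\qquad(x\in\bB_{7r},\ 0<\rho\le r).
\end{equation}
If $f$ has support $\Omega\subset\bB_{7r}$ and $\nu(\Omega)/\sV$ is below a small constant, then
\begin{equation}\label{FK}
\int f^2\le Cr^2(\nu(\Omega)/\sV)^{2/D}\int|\nabla f|^2 .
\end{equation}
Indeed, for $\rho=Cr(\nu(\Omega)/\sV)^{1/D}$, the function $f$ vanishes on at least half of each ball of radius $\rho$ centred in $\Omega$. Summing \eqref{PI} over a maximal $\rho$-separated set of such centres gives \eqref{FK}.

Put $\ell_k=(1+2^{-k})\ell/2$, $R_k=(5+2^{1-k})r$, $s_k=s+\lfloor2^{-k}r^2\rfloor$ and
\[
Z_k=\max_{s\le n\le s_k}\nu(\{x\in\bB_{R_k}:u_n(x)<\ell_k\})/\sV .
\]
Then $Z_k\le Z_0$, and $Z_0$ is small for large $L$ by \eqref{start}. Suppose that $\sigma:=2^{-k-2}r\ge1$, and let $v=(\ell_k-u)_+/\ell$. Let $\eta$ be a $\sigma^{-1}$-Lipschitz cutoff between $\bB_{R_k-2\sigma}$ and $\bB_{R_k-\sigma}$. Lemma \ref{energy}(i) gives $\sum_{n=s+1}^{s_k}\int|\nabla(\eta v_n)|^2\le C(4^kZ_k+\vep')\sV$. By \eqref{FK},
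\[
\Sigma:=\sum_{n=s+1}^{s_k}\int\eta^2v_n^2\le Cr^2Z_k^{2/D}(4^kZ_k+\vep')\sV.
\]
Choose $b\in(s_{k+1},s_k]$ with $\int\eta^2v_b^2\le C2^kr^{-2}\Sigma$. For $s\le a\le s_{k+1}$, apply Lemma \ref{energy}(i) on $[a,b]$ with a cutoff between $\bB_{R_{k+1}}=\bB_{R_k-4\sigma}$ and $\bB_{R_k-3\sigma}$. This gives $\int_{\bB_{R_{k+1}}}v_a^2\le C4^kr^{-2}\Sigma+C\vep'\sV$. As $v\ge2^{-k-2}$ wherever $u<\ell_{k+1}$, we conclude that
\begin{equation}\label{DG}
Z_{k+1}\le C_*64^k\big(Z_k^{1+2/D}+\vep'\big)\qquad\text{if }2^{k+2}\le r.
\end{equation}

We now fix the constants. Let $\lambda=8^D$. Take $z>0$ so small that \eqref{FK} applies when $\nu(\Omega)\le z\sV$, that $C_*z^{2/D}\le1/(2\lambda)$, and that $z<c4^{-D}$, with $c$ as in \eqref{dim}. By \eqref{start}, we can choose $L=L(\delta)$ such that $Z_0\le z$. Next choose $k_0$ with $2\cdot2^{-\alpha k_0}\le\ell/4$. Finally choose $\vep_0$ so that $C_*64^{k_0}\vep'\le z\lambda^{-k_0}/2$. By induction, \eqref{DG} gives $Z_k\le z\lambda^{-k}$ for all $k\le k_1:=\min(k_0,\lfloor\log_2r\rfloor-1)$.

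Let $x\in\bB_{4r}$ and $\rho=2^{-k_1-2}r$. By \eqref{dim}, $\nu(x,\rho)>Z_{k_1}\sV$, so $u_s(y)\ge\ell/2$ for some $y\in\bB(x,\rho)$. If $\rho<1$, then $y=x$. Otherwise $k_1=k_0$, and $H(\alpha,r)$ in $Q(s,x;r)$ gives $|u_s(x)-u_s(y)|\le\ell/4$. In both cases $u_s(x)\ge\ell/4$.
\end{proof}

\head{Proof of Theorem \ref{main}: (a) $\Rightarrow$ (b).}
We first prove two estimates, in both time settings. The first is that, for $\rho\le R$ and $u$ caloric in $Q(s,x;R)$,
\begin{equation}\label{holder}
\osc_{Q(s,x;\rho)}u\le C(\rho/R)^\alpha\osc_{Q(s,x;R)}u .
\end{equation}
The second is that, for integers $r\ge1$, $d(x,x_0)\le4r$ and $6r^2\le t-s\le Mr^2$,
\begin{equation}\label{spread}
\bP_{s,x}\big(X_t\in\bB(x_0,2r),\ \tau(x_0,20r)>t\big)\ge c_M .
\end{equation}

Consider discrete time. Let $\kappa=\kappa(1/8)$, define $\alpha$ by $20^{-\alpha}=1-\kappa$, and let $\vep\le\vep_0(1/8,\alpha)$. We claim that, for every $r$ and every $u$ caloric in $Q(s,x;20r)$,
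\[
\osc_{Q(s,x;r)}u\le(1-\kappa)\osc_{Q(s,x;20r)}u .
\]
Suppose this is known for all smaller radii. Iterating it gives $H(\alpha,r)$; for $r=1$ there is nothing to assume. Normalize $u$ to have minimum $0$ and maximum $1$. Either $u$ or $1-u$ satisfies \eqref{half}, with $x_0=x$, for at least $r^2$ times in $[s+6r^2,s+8r^2]$. Lemma \ref{growth}, applied with each starting time in $[s,s+r^2]$, proves the claim for $r$. Thus \eqref{holder} holds.

In either time setting, \eqref{holder} implies
\begin{equation}\label{exit}
\bP_{s,x}(\tau(x,R)\le s+\rho^2)\le C(\rho/R)^\alpha .
\end{equation}
Indeed, the function $(t,y)\mapsto\bP_{t,y}(\tau(x,R)\le s+\rho^2)$, extended by zero for $t>s+\rho^2$, is caloric in $Q(s,x;R)$ and vanishes at $(s+\rho^2,x)$.

By \eqref{exit}, there is a constant $\delta\le1/24$ with the following property. The probability in \eqref{spread}, viewed as a caloric function of the starting point, is at least $1/2$ on $[t-\delta r^2,t]\times\bB(x_0,r)$. If also $\vep\le\vep_0(\delta,\alpha)$, Lemma \ref{growth} gives \eqref{spread} for $M=24$. The Markov property extends it to every $M$.

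In continuous time, let $T_1<T_2<\cdots$ be the points after $T_0=s$ of a Poisson process of rate $\lambda=2\Lambda^3$, and let $N(t)$ count those in $(s,t]$. We realize the walk by applying the matrix $I+\lambda^{-1}\cL_{T_n}$ at each time $T_n$, $n\ge1$. Given the Poisson process, this is a lazy discrete time walk with speed measures $\lambda\pi_{T_n}$. It satisfies \eqref{ell} and \eqref{hyp} with $\lambda\Lambda$ and $\lambda\vep$ in place of $\Lambda$ and $\vep$. After decreasing $\vep$, the discrete time results apply to it.

With probability at least $2/3$, $N(t)$ is within a factor $2$ of $\lambda(t-s)\ge12r^2$. This gives \eqref{spread}. For \eqref{holder}, let $0\le u\le1$ and $\rho<R$. Let $U$ be the caloric function of the conditioned walk on $[0,N(s+R^2)]\times\bB(x,R)$ with boundary values $U(n,y)=u(T_n,y)$ for $d(x,y)=R$, and with terminal values $u(s+R^2,\cdot)$ inside. By optional stopping, $u(t,y)=\bE\,U(N(t),y)$ for $d(x,y)<R$. Therefore
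\[
\osc_{Q(s,x;\rho)}u\le\bP(N(s+R^2)<R^2)+C\,\bE\Big(\frac{\rho+N(s+\rho^2)^{1/2}}R\Big)^\alpha\le C(\rho/R)^\alpha .
\]

We deduce (b) by the point selection argument familiar from \cite{KS}. Let $u$ be as in (b). Suppose that $u_t\ge h$ on $\bB(z,\rho)$, where $(t,z)\in Q(s+20r^2,x_0;2r)$ and $\rho\in\{0,\dots,r\}$. We claim that, for a constant $\theta$,
\begin{equation}\label{poly}
\inf_{Q(s,x_0;r)}u\ge c\,((\rho+1)/r)^\theta h .
\end{equation}
Put $\rho_0=\max(1,\lfloor\rho/2\rfloor)$. Then $u\ge ch$ on $\bB(z,2\rho_0)$ at time $t$, or, if $\rho\le1$, at time $t-2$. Apply \eqref{spread} around $z$ with each of the radii $2^i\rho_0<r$ in turn, using the shortest allowed time. Each application doubles the ball and costs a constant factor. In total we go back in time by at most $10r^2$, and we reach a lower bound on $\bB(z,2r)$. One more application, with radius $r$ and $M=24$, proves \eqref{poly}.

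Let $Q_j=Q(s+20r^2,x_0;2r-j)$ for $1\le j\le r$. Choose $j$ maximizing $j^\theta\max_{Q_j}u$, and let $h=\max_{Q_j}u$ be attained at $(t,z)$. If $j\ge2$, then $Q(t,z;\lfloor j/2\rfloor)\subset Q_{\lceil j/2\rceil}$, where $u\le2^\theta h$. By \eqref{holder}, $u_t\ge h/2$ on $\bB(z,\lfloor cj\rfloor)$ for a small $c$. This is also true for $j=1$. Now \eqref{poly} gives
\[
\inf_{Q(s,x_0;r)}u\ge c(j/r)^\theta h\ge c\max_{Q_r}u,
\]
which is (b).

\head{Proof of Theorem \ref{main}: (b) $\Rightarrow$ (c).}
We start with two standard consequences of (b), neither of which uses \eqref{hyp}. Applied to $u-\inf u$ and $\sup u-u$, (b) gives \eqref{holder}, and hence \eqref{exit}. So, for a constant $M$, each displacement by $M\rho$ takes longer than $\rho^2$ with conditional probability at least $1/2$. Travelling distance $R$ requires $\lfloor R/(M\rho)\rfloor$ such displacements. The choice $\rho=\lceil8MT/R\rceil$ and the binomial tail bound give
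\begin{equation}\label{tail}
\bP_{s,x}(\tau(x,R)\le s+T)\le C\exp\big(-cR^2/\max(T,R)\big).
\end{equation}

Next, let $T\ge d(x,x')$ with $T>0$. Let $u\ge0$ be caloric in $[a,a+T+\rho^2]\times\bB(z,\rho)$ for every $z$ on a geodesic from $x$ to $x'$. Then
\begin{equation}\label{chain}
u(a+T,x')\le e^{C\Delta}u(a,x),\qquad\Delta=1+T/\rho^2+d(x,x')^2/T .
\end{equation}
To see this, cut the geodesic and the time interval into $n=\lceil M\Delta\rceil$ nearly equal pieces, with $M$ large. If $T/n\ge M$, each time step lies in $[20r^2,21r^2]$ for an integer $r$ with $d(x,x')/n+1\le r\le\rho/30$, and (b) applies to it. If $T/n<M$, follow the geodesic as in \eqref{path}.

We now compare $K_{s,t}(x,y)$ with $K_{s,t}(y,y)$, in the spirit of \cite{Es,DHZ}. With $T$ and $d$ as in (c), we claim that
\begin{equation}\label{ratio}
c\,e^{-Cd^2/T}\mathbf 1_{\{d\le T\}}\le\frac{K_{s,t}(x,y)}{K_{s,t}(y,y)}\le Ce^{-cI(T,d)} .
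\end{equation}
Suppose first that $T\ge8$, and put $\rho=\lfloor\sqrt{T/8}\rfloor$. The function $u(a,z)=K_{a,t}(z,y)$, extended by zero for $a>t$, satisfies the equation except at $(t,y)$. Put $U=u(t-4\rho^2,y)$ and
\[
\Gamma=\big(\{t-\rho^2\}\times\bB(y,\rho)\big)\cup\big([t-\rho^2,t]\times\{z:d(z,y)=\rho\}\big).
\]
For $(a,z)\in\Gamma$, three applications of \eqref{chain} give
\[
u(a,z)\le Cu(t-2\rho^2,z)\le CU\le CK_{s,t}(y,y).
\]
A trajectory from $(s,x)$ to $(t,y)$ must meet $\Gamma$. By the strong Markov property and \eqref{tail}, $K_{s,t}(x,y)\le CU\exp(-cd^2/\max(T,d))$. In particular $U\asymp K_{s,t}(y,y)$, and the ratio in \eqref{ratio} is at most $C\exp(-cd^2/\max(T,d))$. For $T<8$ the same bound follows from \eqref{tail} and \eqref{path}.

If $d>T$, counting jumps gives $K_{s,t}(x,y)\le(CT/d)^d$. So the ratio is also at most $e^{Cd}(T/d)^d$. A suitable geometric mean of the two bounds is the upper bound in \eqref{ratio}. For $T\ge8$ and $d\le T/2$, the lower bound is \eqref{chain} between $(s,x)$ and $(t-4\rho^2,y)$. In the remaining cases it follows from \eqref{path}.

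By \eqref{ell} and \eqref{hyp}, the limit $\pi_\infty(x)=\lim_t\pi_t(x)$ exists. This is all that we shall use of \eqref{hyp}. It implies that, for each $y$,
\begin{equation}\label{late}
m_{s,s+T}(y)\to\pi_\infty(y)\quad\text{as }s\to\infty,\text{ uniformly for bounded }T.
\end{equation}
Indeed, since $\sum_x\pi_a\cL_af=0$,
\[
\sum_x\pi_\infty(x)K_{s,t}(x,y)-\pi_\infty(y)=\int_s^t\sum_x(\pi_\infty-\pi_a)(x)\,\big(\cL_aK_{a,t}(\cdot,y)\big)(x)\,da ,
\]
with the corresponding sum in discrete time. Dominated convergence applies, because the kernels decay superexponentially in $d(x,y)$ while volumes grow at most exponentially.

We can now prove \eqref{VD}. Take $T=\rho^2$ and $R=M\rho$, where the constant $M$ makes \eqref{exit} at most $1/2$, and where $\rho\ge3M$. For $y\in\bB(x,R)$, \eqref{ratio} gives
\[
m_{s,t}(y)\ge cK_{s,t}(y,y)\nu(x,2R)\ge cK_{s,t}(x,y)\nu(x,2R).
\]
Sum over these $y$ and let $s\to\infty$. By \eqref{late}, $\nu(x,R)\ge c\,\nu(x,2R)$. This gives \eqref{VD} for large radii, and for bounded radii \eqref{VD} follows from \eqref{ell}. Finally, summing \eqref{ratio} against $\pi_s(x)$ and using \eqref{VD} gives $m_{s,t}(y)\asymp K_{s,t}(y,y)\nu(y,\sqrt T)$. This turns \eqref{ratio} into (c).

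\head{Proof of Theorem \ref{main}: (c) $\Rightarrow$ (a).}
Let $r\ge2$ be an integer. Summing the lower bound with $T=r^2$ against $\pi_s(x)$ over $\bB(y,2r)$ gives \eqref{VD}.

For \eqref{PI} we adapt the argument of Kusuoka and Stroock (see \cite{SC}). Fix $x_0$, and let $T=2r^2$, $t=s+T$ and $x,y\in\bB(x_0,r)$. For large $s$, (c), \eqref{late} and \eqref{VD} give
\[
K_{s,t}(x,y)\ge\frac{c\,\nu(y)}{\nu(x_0,r)},\qquad\sup_{s\le a\le t}\ \sup_{d(x_0,z)=Mr}K_{a,t}(z,y)\le\frac{Ce^{-cM}\nu(y)}{\nu(x_0,r)} .
\]
So, for a large constant $M$, the first bound persists with $c/2$ for the walk killed at $\tau(x_0,Mr)$. Let $\hat K$ be the kernel of the walk on the finite graph $\bB(x_0,Mr)$ with conductances $\mu_a$ and the fixed speed measure $\pi_\infty$. For large $s$ this walk is well defined, and it is uniformly lazy in discrete time. Since $\pi_a\to\pi_\infty$, we also have $\hat K_{s,t}(x,y)\ge c\,\nu(y)/\nu(x_0,r)$ for large $s$.

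Let $f_a=\hat K_{a,t}f$, and let $\cE(f)$ be the sum on the right of \eqref{PI}, taken over $\bB(x_0,Mr)$. We use inner products in $L^2(\pi_\infty)$. As $\pi_\infty$ is invariant,
\[
J:=\langle f,f-f_s\rangle=\frac12\sum_{x,y}\pi_\infty(x)\hat K_{s,t}(x,y)(f(x)-f(y))^2 .
\]
This is at least $c$ times the left side of \eqref{PI}. On the other hand,
\[
c\int_s^t\cE(f_a)\,da\le\|f\|^2-\|f_s\|^2\le2J,\qquad J\le C\int_s^t\cE(f)^{1/2}\cE(f_a)^{1/2}\,da .
\]
In discrete time the integrals are sums over $(s,t]$, and the first inequality uses laziness. Hence $J\le Cr^2\cE(f)$. This is \eqref{PI} with $Mr$ in place of $2r$. Covering $\bB(x_0,r)$ by boundedly many overlapping balls of radius about $r/M$ gives \eqref{PI} itself; bounded radii are again handled by \eqref{ell}. \qed

\head{Proof of Proposition \ref{inc}.}
Let $r_j=2^{2^j}$ and $t_j=r_j^2$. Write $|e|$ for the distance from $o$ to the edge $e$. Set
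\[
\mu_t(e)=1+\vep\mathbf 1_{\{t\ge t_j-|e|^2\}}\qquad\text{if }r_{j-1}\le|e|<r_j,\ j\ge1,
\]
and $\mu_t(e)=1$ if $|e|<2$. For both walks $\pi_t$ is non-decreasing, so (c) holds. The environment changes only at integer times, and $\pi_{n-1}K_{n-1,n}=\pi_{n-1}$. Hence
\begin{equation}\label{incr}
m_{n,t}(o)-m_{n-1,t}(o)=\sum_x(\pi_n-\pi_{n-1})(x)K_{n,t}(x,o)\ge0 .
\end{equation}

Fix a large $j$, and put $t=t_j$ and $m^{(k)}=m_{t-4^k,t}(o)$. Let $2^{j-1}<k\le2^j$. The edges with $2^{k-1}\le|e|<2^k$ switch at times $n\in(t-4^k,t-4^{k-1}]$. There are at least $c\,\nu(o,2^k)$ of them by \eqref{VD}, since this annulus contains a ball of radius $2^{k-3}$. If $x$ is an endpoint of such an edge, then (c) and the monotonicity in \eqref{incr} give $K_{n,t}(x,o)\ge c\,m^{(k)}/\nu(o,2^k)$. Summing \eqref{incr}, we get $m^{(k-1)}\ge(1+c\vep)m^{(k)}$.

As $m^{(k)}\le\pi_t(o)$ for all $k$, it follows that $m_{0,t_j}(o)\le C(1+c\vep)^{-2^{j-1}}=Ct_j^{-\theta}$. The upper bound in (c) gives the second assertion. \qed

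\head{Proof of Proposition \ref{two}.}
Let $\langle\cdot\rangle$ denote the mean of a periodic function of $(t,x)\in\mathbb R^2$, and $\langle\cdot\rangle_x$ its mean in $x$ alone. In this proof, subscripts on $\psi,g,H$ denote derivatives. We first construct trigonometric polynomials $\psi,g$ such that, with $z=(\psi_{xx},\psi_t)$ and an absolute constant $C$,
\begin{equation}\label{orn}
|z|<1,\qquad|g(t,x)-g(t',x)|\le C|t-t'|^{1/2},
\end{equation}
while $J:=\langle g\psi_{xt}\rangle=-\langle g_x\psi_t\rangle$ is as large as we wish. As in convex integration, we add faster and faster oscillations.

Fix an integer $k\ge1$, and start from $\psi=g=0$. Given $(\psi,g)$ with $|z|<1$, let $b=(1-|z|^2)/(4k)$ and $\xi=nx-n^2t$. Pass to the pair
\[
(\psi+n^{-2}b\cos\xi,\ g+n^{-1}\cos\xi).
\]
As the integer $n$ tends to infinity, $z$ changes by $b(-\cos\xi,\sin\xi)+o(1)$, uniformly. Since $b\le(1-|z|)/2$, the condition $|z|<1$ persists. Moreover $\langle|z|^2\rangle$ increases by $\langle b^2\rangle+o(1)$, and $J$ increases by $\langle b\rangle/2+o(1)$. Perform $4k^2$ such steps, taking each $n$ large enough and at least twice the previous one. Then $\langle|z|^2\rangle\le1/2$ throughout, so $\langle b\rangle\ge1/(8k)$, and at the end $J\ge k/5$. The bound on $g$ holds because $\sum_n\min(2/n,n|t-t'|)\le C|t-t'|^{1/2}$ along a lacunary sequence.

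Fix a small $\eta>0$, depending only on $\vep$. For a large integer $T$, put $\theta=\eta/\sqrt T$ and
\begin{gather*}
\Pi=1+\theta g,\qquad v(t)=\frac{\langle g\psi_{xt}\rangle_x}{\langle\Pi\rangle_x},\qquad H=x+\eta\psi_x-\eta\theta\int_0^tv,\\
A=\frac1{H_x}\Big(1-\eta\psi_t-\eta\theta\int_0^x(g\psi_{xt}-\Pi v)\,dx'\Big).
\end{gather*}
The last integral is periodic in $x$, by the choice of $v$. Direct differentiation gives
\begin{equation}\label{pde}
\Pi H_t+(AH_x)_x=0 .
\end{equation}
For large $T$ we have $|A-1|\le3\eta$ and $|\Pi-1|\le\eta$. Also $T^{-1}\int_0^Tv\to J$ as $T\to\infty$.

For a large integer $\ell$, let $n_*=4T\ell^2$. For $t\le n_*$ define
\[
\pi_t(x)=4\Pi\Big(\frac t{4\ell^2},\frac x\ell\Big),\qquad\mu_t(x,x+1)=A\Big(\frac t{4\ell^2},\frac{x+1/2}\ell\Big),
\]
and freeze the environment afterwards. By \eqref{orn}, $\|\pi_\cdot(x)\|_{2,[0,\infty)}\le C\theta\sqrt T=C\eta$.

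Start either walk at $0$. By \eqref{pde} and Taylor's formula, the process $H(t/4\ell^2,X_t/\ell)$ has drift $O(\ell^{-3})$ per unit time. For large $\ell$ its jumps are at most $3/\ell$, and they occur at rate at most $1$. So its increment over $[0,n_*]$ has $L^2$ norm at most $C\sqrt T$, with $C$ absolute. Taking first $T$ and then $\ell$ large, we obtain
\[
\bE\big(X_{n_*}/\sqrt{n_*}-\eta^2J/2\big)^2\le C,
\]
again with $C$ absolute.

Since $J$ is arbitrarily large, for each $k$ there are such an environment and a time $n_k\ge k$ for which $\bP_{0,0}(X_{n_k}\ge k\sqrt{n_k})\ge1-1/k$. Choose a finite interval that this walk leaves by time $n_k$ with probability at most $1/k$. Place translates of these intervals, with their environments, disjointly in $\bZ$. Set $\mu=1$ and $\pi=4$ elsewhere. \qed

\begin{remark}
In \cite{DHZ} it is asked whether Gaussian bounds follow from $a_n=O(\sqrt n)$, where $a_n=\sum_{t<n}\sup_x|\log(\pi_{t+1}(x)/\pi_t(x))|$. They do not. In the example above, $a_n\le\sum_kC_k\min(1,n/\ell_k^2)$, where $C_k$ does not depend on the scale $\ell_k$ of the $k$-th piece. By taking the $\ell_k$ large, we can make $a_n$ grow more slowly than any prescribed sequence tending to infinity.
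\end{remark}

\head{Proof of Proposition \ref{dec}.}
We may assume $\beta>1/2$. Write $X=(Y,Z)\in\bZ^2\times\bZ$. Lowering the conductances over a small square of $\bZ^2$ can give the walk one upward push, by a parity mechanism like that of \cite{ABGK,HK}. We use each square only once. The task is therefore to guide $Y$, on a fixed schedule, through almost $n$ different squares in $n$ steps.

\emph{Step 1: heights and pumps.} Each unit face of $\bZ^2$ will have a \emph{height} $h\in\{0,\dots,H\}$, non-decreasing in time, and a weight $\zeta^h$, where $0<\zeta\le1/2$. Let $w(y)$ be the total weight of the four faces at $y$. The conductance of a horizontal edge is the total weight of the two faces adjacent to its projection. Vertical edges over $y$ have conductance $w(y)/2$, and loops have conductance $w(y)$. Then $Y$ moves along each of the two axes with probability $1/4$, and $Z$ has no drift.

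Fix a large multiple $r_0$ of $4$. A \emph{pump} acts for two steps on a square of side $r_0$ and height $0$, after which the height of the square becomes $H$. Each interior vertex $y$ of the square has an independent uniform phase $\sigma_y\in\{0,1\}$. Call $(y,z)$ \emph{even} if $z\equiv\sigma_y\pmod 2$, and \emph{odd} otherwise. Over these vertices, horizontal and vertical edges initially have conductance $2$, and loops have conductance $4$. For the first step, lower the loops at odd sites to $2$. For the second step, lower the remaining loops to $2$, and lower the edge above each odd site to $1$. Afterwards the rule of the previous paragraph applies again. No conductance increases.

We say that the walk \emph{uses} the pump if $Y$ is at an interior vertex $y$ when the pump starts. In that case its site is even or odd with probability $1/2$ each. After one step, the probability of being at an even site over $y$ exceeds that of being at an odd one by
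\[
\tfrac12\big(\tfrac4{16}-\tfrac4{16}\big)+\tfrac12\big(\tfrac4{14}-\tfrac2{14}\big)=\tfrac1{14}.
\]
In the second step the drift of $Z$ is $1/13$ at even sites and $-1/13$ at odd ones. If the walk changed column in the first step, this drift averages to zero over the new phase. So, averaging over the phases and given the past of the walk, the mean increment of $Z$ during a pump is $1/182$ if the pump is used, and $0$ otherwise.

Our pumps will act during disjoint deterministic time intervals. Let $U_n$ be the number of pumps used and completed by time $n$. By Azuma's inequality, almost surely
\begin{equation}\label{azuma}
Z_n=U_n/182+O(\sqrt{n\log n}).
\end{equation}

\emph{Step 2: the schedule.} We shall choose a large multiple $L$ of $200$, then a large integer $M$, and then $\zeta$. Put $N=(L/200)^2$, $H=2L(N+1)$ and $r_k=L^kr_0$. A \emph{program of level $k$} acts on a square $S$ of side $r_k$, and raises its heights from $0$ to $H$. A program of level $0$ is a pump.

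For $k\ge1$, divide $S$ into closed \emph{cells} of side $r=r_{k-1}$, indexed by $\{1,\dots,L\}^2$. Mark the $N$ cells
\[
(4L/5,L/2)+10a(1,1)+10a'(1,-1),\qquad0\le a,a'<L/200 .
\]
List them as $c_1,\dots,c_N$, starting from $a=a'=0$, so that consecutive cells differ by $(\pm10,\pm10)$. The program has $N$ rounds. During round $j$ the heights are as follows.
\begin{itemize}
\item An unmarked cell $c$ has height $2Lj+|c-c_j|_1$.
\item The cell $c_i$ has height $H$ if $i<j$, and height $0$ if $i>j$.
\item The cell $c_j$ has height $0$ for the first $Mr^2$ steps, which we call the \emph{transfer}. It then runs a program of level $k-1$, whose end is the end of the round.
\end{itemize}
After round $N$, all heights in $S$ become $H$. Heights never decrease, and $H$ is the same at every level. Since $2N\le L^2$, induction shows that a program of level $k$ lasts at most $Mr_k^2$ steps.

\emph{Step 3: two estimates.} From now on the phases are fixed, and all probabilities are conditional on the past. For a rectangle $D$ of cells, let $D^+$ be $D$ enlarged by one cell on each side. The \emph{middle} of a square is the concentric square of half the side.

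Call $D$ \emph{fenced} if, for each of the four lines bounding $D$, every cell of $D^+$ adjacent to the line has a single height, and within $D^+$ the height rises by at least $1$ on crossing the line outwards. If $Y$ starts in $D$, and $D$ is fenced for $n\le Mr^2$ steps, then
\begin{equation}\label{fence}
\bP(Y\text{ reaches }\partial D^+\text{ in these }n\text{ steps})\le4\zeta(1+M).
\end{equation}
To prove this, let $i$ be the signed outward distance from one of the lines. Put $f(i)=\zeta(i+r)_+^2/r^2$ for $i\le0$, and $f(i)=\zeta+i/r$ for $i\ge0$. For $0<|i|<r$, inward and outward steps are equally likely. At $i=0$ an outward step is at most $\zeta$ times as likely as an inward one, and $f(0)-f(-1)\ge\zeta/r$. So $f$ has drift at most $\zeta/r^2$ until $Y$ reaches $\partial D^+$. Since $f\le\zeta$ initially and $f(r)\ge1$, optional stopping gives \eqref{fence}.

For round $j\ge2$, let $D_j$ be the smallest rectangle containing $c_{j-1}^{++}$ and $c_j$. Let $D_1$ be the smallest rectangle containing the middle of $S$ and $c_1$. Then $D_j^{++}$ lies in the interior of $S$, and contains no marked cell other than $c_{j-1}$ and $c_j$. By the definition of the heights, $D_j$ and $c_j$ are fenced during the transfer, and $c_j^+$ is fenced during the whole round.

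The second estimate concerns the transfer. There is an absolute constant $\gamma>0$ such that
\begin{equation}\label{down}
\bP(Y\text{ is in the middle of }c_j\text{ after }mr^2\text{ steps})\ge\gamma^m,
\end{equation}
with $m=2L$ from any starting point in $D_j^+$, and with $m=30$ from any starting point in $c_j^+$.

To prove this, fold $S$ onto a single cell by reflections in the grid lines. As long as $Y$ stays in the interior of $S$, its image is a lazy reflected simple random walk, whatever the heights are. By the invariance principle, each of the following has probability at least $2\gamma$ over $r^2$ steps.
\begin{itemize}
\item From any point, the folded walk ends in the middle without touching the two sides opposite to the corner nearest to its starting point. Then $Y$ ends in the middle of one of the four cells at that corner.
\item From the middle, the folded walk ends in the middle without touching any side.
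\item From the middle, the folded walk ends in the middle after touching one prescribed side and no other.
\end{itemize}
In the third case, each time $Y$ leaves that side it chooses between the two adjacent cells in proportion to their weights, independently of the folded path. So it ends in the lower cell with conditional probability at least $1/2$.

Finally, every cell $c\ne c_j$ of $D_j^{++}$ has a neighbour that is closer to $c_j$ and is not $c_{j-1}$. This is because $c_{j-1}$ shares neither a row nor a column with $c_j$. Such a neighbour is lower than $c$. Following these neighbours, and then waiting in $c_j$, proves \eqref{down}.

\emph{Step 4: counting pumps.} Call round $j$ \emph{regular} if the following three things happen. The walk $Y$ hits $c_j$ within $(M-30)r^2$ steps, before reaching $\partial D_j^+$. It then stays in $c_j^+$ until the transfer ends. It then stays in $c_j^{++}$ until the round ends. If $Y$ starts the round in $D_j$, then by \eqref{fence} and \eqref{down} the round is irregular with probability at most
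\[
(1-\gamma^{2L})^{\lfloor(M-30)/(2L)\rfloor}+12\zeta(1+M).
\]
Given $L$, choose $M$ and then $\zeta$ to make this at most $1/(10N)$. After a regular round $j<N$, $Y$ is in $D_{j+1}$. Also, if $Y$ starts round $j$ in $D_j$, then by \eqref{down} it is in the middle of $c_j$ at the end of the transfer with probability at least $p_0:=\gamma^{30}/2$. This number does not depend on $L$.

Fix $\beta'\in(\beta,1)$, and put $b=p_0N/4$. Choose $L$ so large that $b\ge L^{2\beta'}$, and that a binomial variable with parameters $N-1$ and $p_0/2$ is at least $b$ with probability at least $0.9$. We claim the following for programs of level $k$.
\begin{itemize}
\item[(A$_k$)] If $Y$ starts in the middle of $S$, then with probability at least $1/2$ it uses at least $b^k$ pumps.
\item[(B$_k$)] If $k\ge1$ and $Y$ starts round $2$ in $c_1^{++}$, then with probability at least $0.8$ it stays in $S$ and uses at least $b^k$ pumps during rounds $2,\dots,N$.
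\end{itemize}
Statement (A$_0$) is trivial. Assume (A$_{k-1}$), and start round $2$ in $c_1^{++}$. Call round $j\ge2$ a success if it uses at least $b^{k-1}$ pumps, or if one of the rounds $2,\dots,j-1$ was irregular. Each round is a success with conditional probability at least $p_0/2$. Hence, with probability at least $0.8$, there are at least $b$ successes and no irregular round. This proves (B$_k$). From the middle of $S$, round $1$ is regular with probability at least $0.9$, so (A$_k$) follows.

\emph{Step 5: the environment.} Take squares $S_0\subset S_1\subset\cdots$ with $0\in S_0$, where $S_k$ has side $r_k$ and has $S_{k-1}$ as its cell $c_1$. They exhaust the plane. Run a program of level $k$ on each $S_k$. Time these programs so that the one on $S_{k-1}$ is the subprogram of the first round on $S_k$, and so that the pump on $S_0$ starts at time $0$. Discard negative times. This consistently defines non-increasing conductances with values in $[2\zeta^H,4]$. The program on $S_k$ ends at a time $t_k\le Mr_k^2$.

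Let $\rho_k$ be the minimum of $t_k$ and the exit time of $Y$ from $S_k^{++}$, the concentric square of side $5r_k$. The times $\rho_k$ are non-decreasing in $k$. Let
\[
E_k=\{\rho_k=t_k,\ U_{t_k}\ge b^k\}\in\cF_{\rho_k},
\]
where $(\cF_n)$ is the filtration of the walk. At time $\rho_k$, $Y$ is in $S_{k+1}$. By \eqref{fence} for the program on $S_{k+2}$, it then stays in $S_{k+1}^{++}$ until time $t_{k+1}$ with probability at least $0.9$. So (B$_{k+2}$) gives $\bP(E_{k+2}\,|\,\cF_{\rho_k})\ge1/2$.

By the Borel--Cantelli lemma, almost surely, for all large $k$ some $E_i$ with $k-\sqrt k\le i\le k$ occurs. For $Mr_k^2\le n<Mr_{k+1}^2$, this gives $U_n\ge b^{k-\sqrt k}\ge n^{\beta'-o(1)}$. By \eqref{azuma}, $Z_n/n^\beta\to\infty$ almost surely when the phases are random. By Fubini's theorem, the same holds for almost every fixed choice of the phases. \qed

\begin{remark}\label{fail}
On $\bZ^d$, each of (b), (c) and the upper bound in \eqref{classical} implies that the laws of $|X_t-x|/\sqrt t$ under $\bP_{0,x}$, for $x\in\bZ^d$ and $t\ge1$, give uniformly small mass to $[R,\sqrt t\,]$ when $R$ is large. For (b) this is \eqref{tail}, and for \eqref{classical} it follows by summation. For (c), note that $K_{0,t}(x,y)\le Ce^{-cI(t,d(x,y))}K_{0,t}(x',y)$ whenever $d(x',y)\le\sqrt t$, and sum over boxes of diameter $\sqrt t$. In Propositions \ref{two} and \ref{dec}, the walk travels farther than $t$ with probability tending to zero, since in continuous time its jump rate is at most $2/3$. So all three properties fail in both examples. The lower bound in \eqref{classical} fails too, because it implies $\bP_{0,x}(|X_t-x|\le\sqrt t)\ge c$.
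\end{remark}

\begin{thebibliography}{ABGK}
\bibitem[ABGK]{ABGK} G. Amir, I. Benjamini, O. Gurel-Gurevich and G. Kozma. Random walk in changing environment. \emph{Stochastic Process. Appl.} 130 (2020), 7463--7482.
\bibitem[Ar]{Ar} D. G. Aronson. Bounds for the fundamental solution of a parabolic equation. \emph{Bull. Amer. Math. Soc.} 73 (1967), 890--896.
\bibitem[CS]{CS} G. Chen and M. Safonov. On second order elliptic and parabolic equations of mixed type. \emph{J. Funct. Anal.} 272 (2017), 3216--3237.
\bibitem[De]{De} T. Delmotte. Parabolic Harnack inequality and estimates of Markov chains on graphs. \emph{Rev. Mat. Iberoamericana} 15 (1999), 181--232.
\bibitem[DD]{DD} T. Delmotte and J.-D. Deuschel. On estimating the derivatives of symmetric diffusions in stationary random environment, with applications to $\nabla\phi$ interface model. \emph{Probab. Theory Related Fields} 133 (2005), 358--390.
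\bibitem[DHZ]{DHZ} A. Dembo, R. Huang and T. Zheng. Random walks among time increasing conductances: heat kernel estimates. \emph{Probab. Theory Related Fields} 175 (2019), 397--445. Numbering as in arXiv:1705.07534.
\bibitem[Es]{Es} L. Escauriaza. Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form. \emph{Comm. Partial Differential Equations} 25 (2000), 821--845.
\bibitem[GOS]{GOS} G. Giacomin, S. Olla and H. Spohn. Equilibrium fluctuations for $\nabla\varphi$ interface model. \emph{Ann. Probab.} 29 (2001), 1138--1172.
\bibitem[Gr]{Gr} A. Grigor'yan. The heat equation on noncompact Riemannian manifolds. \emph{Mat. Sb.} 182 (1991), 55--87.
\bibitem[GPZ]{GPZ} O. Gurel-Gurevich, Y. Peres and O. Zeitouni. Localization for controlled random walks and martingales. \emph{Electron. Commun. Probab.} 19 (2014).
\bibitem[HK]{HK} R. Huang and T. Kumagai. Stability and instability of Gaussian heat kernel estimates for random walks among time-dependent conductances. \emph{Electron. Commun. Probab.} 21 (2016). arXiv:1506.02193.
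\bibitem[KS]{KS} N. V. Krylov and M. V. Safonov. A certain property of solutions of parabolic equations with measurable coefficients. \emph{Math. USSR Izv.} 16 (1981), 151--164.
\bibitem[LP]{LP} R. Li and J. Park. Recurrence and transience of random walks in monotonically changing environments. arXiv:2609.28848 (2026).
\bibitem[Mo]{Mo} N. A. Moumeni. Recurrence and transience of random walks: non-decreasing conductances and growing domains. arXiv:2611.15999 (2026).
\bibitem[Pa]{Pa} F. Paronetto. Harnack inequality for parabolic equations with coefficients depending on time. \emph{Adv. Calc. Var.}, doi:10.1515/acv-2021-0055.
\bibitem[SC]{SC} L. Saloff-Coste. A note on Poincar\'e, Sobolev, and Harnack inequalities. \emph{Internat. Math. Res. Notices} (1992), 27--38.
\bibitem[St]{St} K.-T. Sturm. Analysis on local Dirichlet spaces III. The parabolic Harnack inequality. \emph{J. Math. Pures Appl.} 75 (1996), 273--297.
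\bibitem[Yo]{Yo} L. C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.
\end{thebibliography}

\end{document}
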